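\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ser}{\mathbin{;}}
\newcommand{\proc}[1]{\textnormal{\textsc{#1}}}
\newcommand{\op}[1]{\textnormal{\textsf{#1}}}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\subheading}[1]{\medskip\noindent\textbf{#1}. }

\title{An Online Approximation Scheme for the Memory\\ High-Water Mark of Fork-Join Parallel Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The heap memory that a fork-join program needs depends on how the program is scheduled. Its $p$-processor memory high-water mark (MHWM) is the most that it can need on $p$ processors. Kaler, Kuszmaul, Schardl, and Vettorel showed how to measure this quantity during one serial run. Their exact algorithm takes $O(T_1p)$ time and $O(pD)$ space, where $T_1$ is the work and $D$ is the stack depth. Their approximate algorithm compares the MHWM with a given threshold, up to a factor of $2$, in $O(T_1)$ time and $O(D)$ space.

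This paper replaces the factor $2$ by $1+\eps$ and removes the threshold. We give a deterministic online algorithm that estimates the MHWM within a factor $1\pm\eps$, for all processor counts between $p/2$ and $p$, in $O(T_1\eps^{-1/2-\delta})$ time and $O(D\eps^{-2}\log(2/\eps))$ space, for any fixed $\delta>0$. Neither bound depends on $p$. We also compute the exact values online in $O(T_1p^{1-\delta_0})$ time and $O(pD)$ space, for an absolute constant $\delta_0>0$. Reductions in both directions show that the best possible exponent of $1/\eps$ in the running time is that of monotone $(\max,+)$-convolution, and that the best possible exponent of $p$ is that of general $(\max,+)$-convolution.
\end{abstract}

\section{Introduction}

A parallel program that fits in memory on one run may fail to fit on the next, because a different schedule keeps a different set of allocations alive. A programmer therefore wants to know the \defn{memory high-water mark} $H_p$, the largest memory consumption over all executions on $p$ processors. The Cilkmem tool of Kaler, Kuszmaul, Schardl, and Vettorel~\cite{KKSV} analyzes this quantity for deterministic Cilk programs. Its algorithms are \defn{online}: they run alongside a single serial execution and do not store the computation DAG.

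Cilkmem offers two algorithms. \proc{ExactOn} computes $H_1,\dots,H_p$ with a factor-$p$ overhead in time and space. \proc{ApproxOn} has constant overhead. It takes a threshold $M$ and certifies either $H_p\le M$ or $H_p>M/2$. This paper shows that constant overhead suffices for every constant accuracy, and it ties the cost of higher accuracy to a basic convolution problem.

\subsection{The Cost of Accuracy}

A factor of $2$ matters in this setting, since \proc{ApproxOn} may flag a program that never uses more than $51\%$ of the machine's memory. To clear such a program one must run \proc{ExactOn}, whose measured slowdown exceeds $100$ on two of the benchmarks of~\cite{KKSV} at $p=4096$.

The obvious way to trade accuracy for speed is to keep one table entry for every $\eps p$ processors. The difficulty is that processors are assigned one strand at a time. Rounding a strand's demand up overcharges it by a factor $\eps p$, and rounding it down makes the strand free. Rounding only after combining many strands is better, but the error then grows with the number of levels of combination, which is unbounded.

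We round at random instead, charging a strand a whole table entry with a small probability. The algorithm computes the resulting expectations and so is deterministic. The rounding errors form a martingale whose variance is bounded in terms of the table size alone, however long the program runs.

\subsection{Algorithms for Memory High-Water Mark}

Let $T_1$ be the work of the program and $D$ the maximum call-stack depth of its serial execution. The $(\max,+)$-convolution of sequences $x$ and $y$ is $z_k=\max_{i+j=k}(x_i+y_j)$. Call $\alpha\ge0$ a \defn{general exponent} if integer sequences of length $\ell$ can be convolved deterministically in time $O(\ell^{1+\alpha})$. Call $\beta\ge0$ a \defn{monotone exponent} if nondecreasing sequences of length $\ell\le N+1$ with entries in $\{0,\dots,N\}$ can be convolved deterministically in time $O(\ell N^{\beta})$. Section~\ref{sec:model} recalls that every $\beta>1/2$ is a monotone exponent and that $0.9999$ is a general exponent.

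\begin{theorem}\label{thm:main}
Let $\beta<1$ be a monotone exponent. There is a deterministic online algorithm that, given $p$ and $\eps\in(0,1]$, estimates $H_q$ within a factor $1\pm\eps$ for every $q\in[p/2,p]$, in time $O(T_1\eps^{-\beta}\log^4(2/\eps))$ and space $O(D\eps^{-2}\log(2/\eps))$.
\end{theorem}

For fixed $\eps$, these are the bounds of \proc{ApproxOn}. The algorithm needs no threshold and no advance bound on $T_1$. A simpler version that uses no convolution algorithm has the same space bound and runs in time $O(T_1\eps^{-2}\log(2/\eps))$ (Theorem~\ref{thm:simple}). If factors of $\log T_1$ are acceptable, the space per stack frame can be made linear in $1/\eps$ (Corollary~\ref{cor:logs}).

The method that speeds up the approximation also brings fast convolution to the exact online problem.

\begin{theorem}\label{thm:exact}
Let $\alpha$ be a general exponent and let $\delta>0$. There is a deterministic online algorithm that computes $H_1,\dots,H_p$ in time $O(T_1p^{\alpha+\delta})$, using space $O(pD)$ plus the workspace of one convolution of length $O(p)$. For an absolute constant $\delta_0>0$, time $O(T_1p^{1-\delta_0})$ is achievable with total space $O(pD)$.
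\end{theorem}

Neither exponent can be improved without a better convolution algorithm, even offline.

\begin{theorem}\label{thm:lower}
If a deterministic algorithm computes $H_q$ for all $q\in[p/2,p]$ in time $O(T_1p^{\alpha})$, then $\alpha$ is a general exponent. If it estimates these values within a factor $1\pm\eps$ in time $O(T_1\eps^{-\beta})$, then $\beta$ is a monotone exponent. Both statements hold even for programs with $D=O(1)$.
\end{theorem}

\subsection{Outline}

Section~\ref{sec:model} fixes the model. Section~\ref{sec:registers} rewrites the online computation as a longest-path problem, and Section~\ref{sec:approx} solves that problem approximately by interpolation. Section~\ref{sec:exact} shows how to process a program in batches and proves Theorem~\ref{thm:exact}. Section~\ref{sec:fast} combines the two methods to prove Theorem~\ref{thm:main}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Section~\ref{sec:related} covers earlier work, and Section~\ref{sec:conclusion} lists what remains open.

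\section{Problem Formalization}\label{sec:model}

This section recalls the model of~\cite{KKSV} and puts it in an algebraic form.

\subheading{The DAG model}
An execution is a series-parallel DAG $G$ whose $n=O(T_1)$ edges are the strands of the program. The DAG comes with a binary decomposition tree. Its leaves are edges, and its internal nodes are series combinations $C\ser C'$ and parallel combinations $C\parallel C'$. Its subtrees are called \defn{components}. An edge $e$ has a peak allocation $m(e)\ge0$ and a net allocation $t(e)$, both integers, and we write $t(C)=\sum_{e\in C}t(e)$. As in~\cite{KKSV}, we assume \defn{downset non-negativity}: if a set of edges is closed under taking predecessors, then its net allocation is at least $0$.

The \defn{water mark} of a nonempty antichain of edges is the sum of
\begin{itemize}
\item $m(e)$ for each edge $e$ in the antichain;
\item $t(e)$ for each edge $e$ that precedes some edge of the antichain; and
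\item $\max(0,t(C))$ for each component $C$ that avoids the antichain but is combined in parallel with a component that meets it.
\end{itemize}
The last term reflects that $C$ may be finished or not yet started. The value $H_p$ is the largest water mark of an antichain with at most $p$ edges. We work on a word RAM in which $n$, $p$, $\lceil 1/\eps\rceil$, and $\sum_e(m(e)+|t(e)|)$ each fit in a word.

\subheading{Menus}
A \defn{menu} is a finite set of integer pairs $(k,v)$ with $k\ge0$. We call $k$ the \defn{size} of the pair and $v$ its \defn{value}. The product $XY$ of two menus is $\{(k+k',v+v'):(k,v)\in X,\ (k',v')\in Y\}$. It is commutative and associative, and it distributes over union. Write $[c]=\{(0,c)\}$. The \defn{table} of a menu maps $k$ to the largest value of a pair of size at most $k$. On tables, union is the pointwise maximum and product is $(\max,+)$-convolution.

Define a menu $F_C$ for each component, along with $\bar F_C=F_C\cup[0]\cup[t(C)]$, by
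\begin{equation}\label{eq:rec}
F_e=\{(1,m(e))\},\qquad
F_{C\ser C'}=F_C\cup[t(C)]F_{C'},\qquad
F_{C\parallel C'}=F_C\bar F_{C'}\cup\bar F_CF_{C'}.
\end{equation}
The pairs of $F_G$ arise by choosing an antichain and then deciding, for each idle parallel component, whether it has finished. Hence the table of $F_G$ is $k\mapsto H_k$. This is the recursion of~\cite[Section~3]{KKSV}, with the suboptimal choices retained.

The next lemma says that a small error in the number of processors causes only a small error in memory. It is our only use of downset non-negativity.

\begin{lemma}\label{lem:scale}
Every value in $F_G$ is non-negative, and $H_k\le\max(1,k/q)\,H_q$ for all $k,q\ge1$.
\end{lemma}

\begin{proof}
Let $\nu(C)$ be the least net allocation of a downset of $C$, the empty set included. Then $\nu(C)\le\min(0,t(C))$ and $\nu(G)=0$. Also,
\[
\nu(C\ser C')=\min\bigl(\nu(C),\,t(C)+\nu(C')\bigr),\qquad \nu(C\parallel C')=\nu(C)+\nu(C').
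\]
By induction on~\eqref{eq:rec}, every value in $\bar F_C$ is at least $\nu(C)$. We claim further that for each $(k,v)\in\bar F_C$ with $k\ge1$ there is a pair $(k-1,v')\in\bar F_C$ with
\[
v'\ge v-(v-\nu(C))/k .
\]
For $k=1$, take $v'=0$. Let $k\ge2$. In a series combination the pair comes from one of the two parts, and the claim follows from the inductive hypothesis and the formula for $\nu$. In a parallel combination $C=C_1\parallel C_2$, the menu $F_C$ consists of the pairs of positive size in $\bar F_{C_1}\bar F_{C_2}$. Write $(k,v)=(k_1,v_1)+(k_2,v_2)$ accordingly. The two numbers $v_i-\nu(C_i)$ are non-negative and sum to $v-\nu(C)$. So some $i$ with $k_i\ge1$ has $(v_i-\nu(C_i))/k_i\le(v-\nu(C))/k$, and we apply the hypothesis to that pair.

For $C=G$ the claim gives $H_{k-1}\ge(1-1/k)H_k$ for $k\ge2$. Thus $H_k/k$ is nonincreasing, while $H_k$ is nondecreasing.
\end{proof}

\subheading{Traces}
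A \defn{context} is a decomposition tree with one leaf replaced by a hole $\square$. A \defn{piece} is a component or a context, and $K\circ K'$ is the piece obtained by placing the piece $K'$ in the hole of the context $K$. Consider a stack of pieces in which only the top entry $E$ may be a component, with five instructions:
\begin{itemize}
\item $\op{push}(K)$ pushes the piece $K$.
\item $\op{pre}(K)$ replaces $E$ by $K\circ E$, and $\op{post}(K)$ replaces $E$ by $E\circ K$.
\item $\op{turn}(\diamond)$, where $\diamond$ is $\ser$ or $\parallel$, replaces the component $E$ by the context $E\diamond\square$.
\item $\op{merge}$ replaces $E$ and the entry $E^-$ below it by $E^-\circ E$.
\end{itemize}
We call $K$ the \defn{operand}. A \defn{trace} for $G$ is a sequence of instructions that starts from the empty stack and leaves $G$ as the only entry. Its \defn{height} is the largest stack size reached.

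A serial execution yields, as it runs, a trace of length $O(n)$ and height $O(D)$ whose operands are single edges. Indeed, a function instance is a series of sync blocks, and a block has the form $a_0\ser(b_1\parallel(a_1\ser(b_2\parallel\cdots a_k)))$, where the $b_i$ are the spawned children. Keep one context for the finished blocks and one for the finished part of the current block. A strand is pushed when it ends. A finished strand, callee, or block is turned if something follows it, and it is then merged into the appropriate context if that context exists. Series combination is associative in~\eqref{eq:rec}, so the bracketing of consecutive series parts does not matter.

\subheading{Convolution}
Jin, Park, Saha, and Xu~\cite{JPSX} convolve monotone sequences of length $\ell$ with entries at most $\ell^{\mu}$ deterministically in time $\ell^{1+\mu/2+o(1)}$, derandomizing~\cite{CDXZ,BDP}. Use their algorithm when $\ell\ge\sqrt N$ and the quadratic algorithm otherwise. This shows that every $\beta>1/2$ is a monotone exponent.

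Alman and Vassilevska Williams~\cite{AVW} gave the first truly subquadratic algorithm for general convolution. Our entries need not be polynomial in $\ell$, so we use a later version. Chan, Itakura, Ma, and Yu compute real $(\min,+)$ matrix products deterministically in time $\widetilde O(\ell^{2.9997})$, which with the reduction of~\cite{Bremner} gives convolution in time $\widetilde O(\ell^{1.99985})$; see~\cite[Section~2.5]{CMZ}. Thus $0.9999$ is a general exponent.

\section{An Online Algorithm with Prefix Registers}\label{sec:registers}

This section executes a trace in such a way that no two computed menus are ever multiplied together. The computation then becomes a longest-path problem.

\subheading{Signatures}
A \defn{signature} of a context $K$ is a tuple $(A,I,S,\tau)$ of three menus and an integer such that, for every component $C$,
\[
F_{K\circ C}=AF_C\cup I\cup[t(C)]S,\qquad t(K\circ C)=\tau+t(C).
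\]
A signature of a component $C$ is a tuple $(\emptyset,I,S,t(C))$ with $I\cup S=F_C$. Writing $F=F_C$ and $t=t(C)$, we read off the following signatures from~\eqref{eq:rec}:
\begin{equation}\label{eq:elem}
\begin{aligned}
e&:\ (\emptyset,F_e,\emptyset,t(e)), &\qquad C\ser\square&:\ ([t],F,\emptyset,t),\\
\square\ser C&:\ ([0],\emptyset,F,t), &\qquad C\parallel\square\text{ and }\square\parallel C&:\ (F\cup[0]\cup[t],F,F,t).
\end{aligned}
\end{equation}
If $K_1$ is a context and $K_2$ is any piece, substitution shows that $K_1\circ K_2$ has the signature
\begin{equation}\label{eq:comp}
\bigl(A_1A_2,\ \ I_1\cup A_1I_2,\ \ [\tau_2]S_1\cup A_1S_2,\ \ \tau_1+\tau_2\bigr).
\end{equation}
All our signatures are built by these rules. By induction, a nonempty $A$ contains a pair of size $0$, a nonempty $I$ or $S$ contains a pair of size $1$, and no size exceeds the number of edges in the piece.

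\subheading{Registers}
Suppose that the stack holds pieces with signatures $(A_i,I_i,S_i,\tau_i)$, numbered from the bottom. Put $P_0=[0]$, and for the $i$th entry store the \defn{frame}
\[
(P_i,Y_i,Z_i,\tau_i)=(P_{i-1}A_i,\ P_{i-1}I_i,\ P_{i-1}S_i,\ \tau_i).
\]
The three menus of a frame are its \defn{registers}. Let $(P,Y,Z,\sigma)$ be the top frame and $(P^-,Y^-,Z^-,\sigma^-)$ the frame below it, with $P_0$ standing in for $P$ or $P^-$ when that frame is absent. Let $(A,I,S,\tau)$ be the signature of the operand. By~\eqref{eq:elem} and~\eqref{eq:comp}, the new top frame is as follows:
\[
\begin{array}{ll}
\op{push}:&(PA,\ PI,\ PS,\ \tau),\\[2pt]
\op{pre}:&(PA,\ P^-I\cup YA,\ [\sigma]P^-S\cup ZA,\ \tau+\sigma),\\[2pt]
\op{merge}:&(P,\ Y^-\cup Y,\ [\sigma]Z^-\cup Z,\ \sigma^-+\sigma),\\[2pt]
\op{turn}(\ser):&([\sigma]P^-,\ Y\cup Z,\ \emptyset,\ \sigma),\\[2pt]
\op{turn}(\parallel):&(Y\cup Z\cup P^-\cup[\sigma]P^-,\ Y\cup Z,\ Y\cup Z,\ \sigma).
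\end{array}
\]
A $\op{post}$ is executed as a $\op{push}$ followed by a $\op{merge}$. At the end, $Y\cup Z=F_G$.

Each instruction performs $O(1)$ steps. A step either takes the union of two computed menus, or multiplies one computed menu by an \emph{explicit} menu, meaning a menu of the operand or a menu $[c]$.

\subheading{The register graph}
Make a node for each nonempty menu computed above, and a node $z$ for $P_0$. A union has an arc of size $0$ and value $0$ to each of its nonempty arguments. A product $XM$ with $M$ explicit has a \defn{bundle} of parallel arcs to $X$, one for each pair of $M$. A \defn{route} from a node is a directed path from that node to $z$. Sizes and values add along a route, so the menu of a node is the set of sizes and values of its routes. Let $o$ be the node of the final union $Y\cup Z$. The graph is a tool for the analysis, and only the current registers are stored.

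Call such a graph \defn{$\gamma$-faithful} if it has the following properties.
\begin{itemize}
\item[(F1)] A route from $o$ of size $k$ has $k\ge1$ and has value in $[0,H_k]$.
\item[(F2)] Every node has a route of size at most $1$.
\item[(F3)] For each $q\ge1$, some route from $o$ has size at most $(1+\gamma)q$ and value at least $(1-\gamma)H_q$.
\end{itemize}

\begin{lemma}\label{lem:faithful}
The register graph of any trace for $G$ is $0$-faithful.
\end{lemma}

\begin{proof}
The menu of $o$ is $F_G$, which gives (F3) and, by Lemma~\ref{lem:scale}, also (F1). For (F2), note that every nonempty $P$-register contains a pair of size $0$. Each product above has a factor that is a $P$-register, a menu $A$, or a menu $[c]$. That factor contains a pair of size $0$, and by induction the other factor contains a pair of size at most $1$.
\end{proof}

\section{Online $(1+\eps)$-Approximation in Linear Time}\label{sec:approx}

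This section presents \proc{Interpolate}, which stores each register as an array whose length depends only on $\eps$.

\begin{theorem}\label{thm:simple}
\proc{Interpolate} estimates $H_q$ within a factor $1\pm\eps$ for every $q\in[p/2,p]$, online, in time $O(T_1\eps^{-2}\log(2/\eps))$ and space $O(D\eps^{-2}\log(2/\eps))$.
\end{theorem}

\subsection{The Algorithm}

Let $\gamma=\eps/4$ and $J=\lceil12\gamma^{-2}\ln(1/\gamma)\rceil$. If $p\le J$, store each register as its table on $\{0,\dots,2p\}$, and answer $q$ with the entry $\lfloor(1+\gamma)q\rfloor$ of the table of $o$.

If $p>J$, put $\theta=J/p$. For each node $u$ compute an array $X_u(0),\dots,X_u(2J)$, whose indices we call \defn{rows}, and extend it to real arguments by linear interpolation. Set $X_z\equiv0$. For every other node $u$, let
\begin{equation}\label{eq:interp}
X_u(0)=\min\bigl(v+X_{u'}(0)\bigr),\qquad
X_u(j)=\max_{\theta k\le j}\bigl(v+X_{u'}(j-\theta k)\bigr)\quad(j\ge1).
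\end{equation}
Here the minimum and the maximum range over the arcs $u\to u'$, and $(k,v)$ is the size and value of the arc. By (F2), the maximum is never empty. Answer $q$ with $X_o(j_q)$, where $j_q=\lceil(1+\gamma)^2\theta q\rceil\le2J$.

For example, multiplying a register $X$ by the menu of a strand $e$ sets row $j\ge1$ to
\[
m(e)+(1-\theta)X(j)+\theta X(j-1).
\]
Row $0$ takes a minimum, so $X_u(0)$ is the value of the \emph{worst} route from $u$. It will be the payoff of a walk that runs out of processors.

\subsection{Correctness}

\begin{lemma}\label{lem:interp}
On a $\gamma$-faithful register graph, the answer for each $q\in[p/2,p]$ lies between $(1-2\gamma)H_q$ and $(1+4\gamma)H_q$.
\end{lemma}

\begin{proof}
If $p\le J$, this follows from (F1), (F3), and Lemma~\ref{lem:scale}. Suppose that $p>J$ and write $j=j_q$. Note that $\theta q\ge J/2$.

A \defn{charge} for an arc of size $k$ is a random integer in $\{\lfloor\theta k\rfloor,\lceil\theta k\rceil\}$ with mean $\theta k$. Its variance is at most $\theta k$. If $c$ is such a charge and $i\ge\theta k$ is a row, then $X_{u'}(i-\theta k)=\Ex X_{u'}(i-c)$.

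Both bounds use a walk that starts at node $o$ in row $j$. When it crosses an arc, the walk collects the arc's value and lowers its row by a fresh charge. Its \defn{score} is the value collected so far plus $X_u(i)$, where $u$ and $i$ are its current node and row. The initial score is $X_o(j)$.

\smallskip\noindent\textbf{Upper bound.}
Let the walk always take an arc that attains the maximum in~\eqref{eq:interp}, and stop it at $z$ or in row $0$. Each step preserves the expected score. Let $\Sigma$ be the total size of the arcs crossed and $\Gamma$ the total charge. Then $\Gamma\le j$, because the row never becomes negative.

If the walk stops at $u$ in row $0$, then $X_u(0)$ is at most the value of the route of size at most $1$ given by (F2). So in either case the final score is at most the value of a route from $o$ of size at most $\Sigma+1$. By (F1), $X_o(j)\le\Ex H_{\Sigma+1}$.

The difference $\theta\Sigma-\Gamma$ is the final value of a martingale with mean $0$, and crossing an arc of size $k$ adds at most $\theta k$ to its variance. Hence
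\[
\Ex(\theta\Sigma-\Gamma)^2\le\Ex[\theta\Sigma]=\Ex\Gamma\le j,
\]
and so $\Ex\max(0,\theta\Sigma-j)\le\sqrt j$. Since $\theta<1$ and $j\ge\theta q$, Lemma~\ref{lem:scale} gives
\[
X_o(j)\le H_q\,\Ex\max\Bigl(1,\frac{\Sigma+1}{q}\Bigr)
\le H_q\,\frac{j+\sqrt j+1}{\theta q}
\le H_q\Bigl((1+\gamma)^2+\frac{2+\sqrt{2J}}{J/2}\Bigr).
\]
The last fraction is at most $\gamma$, because $J\ge12\gamma^{-2}$ and $\gamma\le1/4$. Thus $X_o(j)\le(1+4\gamma)H_q$.

\smallskip\noindent\textbf{Lower bound.}
Induction on the nodes shows that $X_u(i)\ge X_u(0)$ for all $u$ and $i$. By (F1), the score is therefore never negative.

Fix the route given by (F3), and draw independent charges for its arcs. Let the walk follow this route. Stop it early if it is in row $0$, or if it is in row $i$ and the next arc has size $k$ with $\theta k>i$. By~\eqref{eq:interp}, no step increases the expected score. If the charges sum to less than $j$, then the walk reaches $z$, and its final score is at least $(1-\gamma)H_q$.

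The sum of the charges is a sum of independent $0/1$ variables, some of them constant. Its mean is at most $\mu=j/(1+\gamma)$, and $\mu\ge J/2$. By the Chernoff bound, the sum reaches $j$ with probability at most $\exp(-\gamma^2\mu/3)\le\gamma$. Hence $X_o(j)\ge(1-\gamma)^2H_q$.
\end{proof}

\subheading{Precision}
To keep each entry within $O(1)$ words, round every interpolated number down to a multiple of $\lambda$, where $1/\lambda=\lceil2p/\gamma\rceil$. Rounding down preserves the upper bound. It also preserves $X_u(i)\ge X_u(0)$, since row $0$ holds integers. Only arcs of positive size cause rounding, and the route in the lower bound has at most $2p$ of them. The lower bound thus loses at most $\gamma$. Either $H_q=0$, in which case the lower bound is trivial, or $H_q\ge1$ and the loss is at most $\gamma H_q$. The answer therefore remains within a factor $1\pm4\gamma$ of $H_q$.

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
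Run \proc{Interpolate} on the trace of the serial execution. Lemmas~\ref{lem:faithful} and~\ref{lem:interp} give correctness. Each instruction creates $O(1)$ nodes with at most two arcs each, so it takes $O(J)$ time. Only $O(D)$ arrays are in use at any moment.
\end{proof}

\section{An Exact Algorithm with $o(p)$ Overhead}\label{sec:exact}

Fast convolution does not help with an operand that is a single edge. This section converts a trace, online, into a shorter trace with larger operands. The conversion gives Theorem~\ref{thm:exact} and is used again in Section~\ref{sec:fast}.

\subsection{Shortening a Trace}

An \defn{expression} is a tree that describes a piece in terms of smaller pieces. Its leaves are components, apart from at most one hole. Its unary nodes are contexts, and its binary nodes are $\ser$ and $\parallel$. Given the signatures of the $b$ pieces in an expression, \eqref{eq:elem} and~\eqref{eq:comp} yield the signature of the whole with $O(b)$ unions and products.

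\begin{lemma}\label{lem:shorten}
For each integer $B\ge2$ there is an online procedure \proc{Shorten} that reads a trace for $G$ of length $\ell$ and height $h$, and writes a trace for $G$ of length at most $36\lfloor\ell/B\rfloor+1$ and height at most $h$. Each output operand is given as an expression in fewer than $2B$ input operands, and each input operand is used exactly once. The procedure takes $O(\ell)$ time and holds $O(Bh)$ input operands at any moment.
\end{lemma}

\begin{proof}
\proc{Shorten} simulates the input stack, storing each entry as an expression. Besides input operands, an expression may contain \defn{markers}, which stand for pieces already written. The markers, read from the bottom of the simulated stack to the top, are exactly the entries of the output stack. In particular, only the last marker can be a component.

Each input instruction adds one node to an expression or joins two expressions, which takes $O(1)$ time. The hole of an expression is always its rightmost leaf. We maintain two invariants.
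\begin{itemize}
\item[(a)] Every entry has fewer than $B$ input operands and at most one marker.
\item[(b)] A context marker occurs only in an entry that is a context, on the path from its root to its hole.
\end{itemize}
An instruction can break the invariants only at the top entry, which then has fewer than $2B$ operands and at most two markers. In that case we \defn{commit} the entry: we write instructions that build its piece on the output stack, and we replace the entry by a single marker. At the end of the input we commit the one remaining entry.

Here is how to commit an entry $E$ when no later entry has a marker. The symbols $R,R',R''$ denote marker-free expressions, and an instruction whose operand is a bare hole is omitted.
\begin{itemize}
\item \emph{One context marker $M$.} Then $E=R\circ M\circ R'$. (If $E$ is a context, then $M$ lies on the path to its hole, because (b) held before the instruction.) Write $\op{pre}(R)$, $\op{post}(R')$.
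\item \emph{One component marker $M$, and $E$ is a component.} Then $E=R\circ M$. Write $\op{pre}(R)$.
\item \emph{One component marker $M$, and $E$ is a context.} Splitting at the lowest common ancestor of $M$ and the hole gives $E=R\circ((R''\circ M)\diamond\square)\circ R'$. Write $\op{pre}(R'')$, $\op{turn}(\diamond)$, $\op{pre}(R)$, $\op{post}(R')$.
\item \emph{Two markers.} This follows a $\op{merge}$. The lower marker $M$ is a context, so (b) gives $E=R\circ M\circ E'$, where $E'$ has one marker. Handle $E'$ as above, and then write $\op{merge}$, $\op{pre}(R)$.
\item \emph{No marker.} If the output stack has a component on top, first commit the entry that contains its marker. That entry lies below $E$ and so is a context. Then write $\op{push}(E)$.
\end{itemize}
A commit writes at most six instructions, and its time is linear in the size of the expression. The last commit writes at most one instruction.

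It remains to count the other commits. Let $u=\lfloor\ell/B\rfloor$. At most $u$ commits involve $B$ or more operands, and only these can involve an entry without a marker. Consequently, at most $u$ commits are the preparatory ones of the last case. Also, the number of markers increases at most $u$ times, so at most $u$ commits involve two markers. These $3u$ commits create at most $3u$ context markers. Every remaining commit repairs (b) for a component with one context marker, and it destroys that marker without creating another context marker. There are thus at most $6u$ commits before the last.
\end{proof}

\subheading{Pipelines}
We chain $L$ copies of \proc{Shorten}, called \defn{stages}, and feed the first one the trace of the serial execution. Each stage computes the signatures of its output operands from those of its input operands. The operands written by stage $i$ partition the edges of $G$, and each has at most $(2B)^i$ edges.

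A stage either writes a single instruction or multiplies the length of the trace by at most $37/B$. Hence the final trace is either the single instruction $\op{push}(G)$ or has length $O((37/B)^Ln)$. In the first case we read the answers directly from the operand. In the second case we execute the trace with registers. Delaying each instruction until the next one arrives lets us tell the cases apart online.

\subsection{Computing $H_1,\dots,H_p$}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Use a pipeline with $L=\lceil1/\delta\rceil$ and $B=\max(2,\lceil p^{1/L}\rceil)$, and store all menus as tables. Every operand has $O(p)$ edges. The table of a nonempty menu is finite at every $k\ge1$, so a product of tables takes one convolution.

An output operand with $r$ edges costs $O(Br^{1+\alpha})=O(rp^{\alpha+\delta})$ time, so each stage takes $O(np^{\alpha+\delta})$ time. Stage $i$ holds $O(BD)$ operands of $O((2B)^{i-1})$ words each, which is $O(pD)$ words. Unless it is a single instruction, the final trace has length $O(n/p)$. Execute it as in Section~\ref{sec:registers}, with tables on $\{0,\dots,p\}$. This takes $O(p^{1+\alpha})$ time per instruction and $O(pD)$ space.

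For the last statement, take $\alpha=0.9999$. Perform a convolution of length $\ell$ by cutting both sequences into blocks of length $\sqrt\ell$ and convolving all pairs of blocks. One block convolution needs $O(\ell^{(1+\alpha)/2})=O(\ell)$ time, and hence $O(\ell)$ workspace. This yields the general exponent $(1+\alpha)/2<1$ with linear workspace.
\end{proof}

\section{Faster Online Approximation}\label{sec:fast}

This section proves Theorem~\ref{thm:main}. We shorten the trace with a pipeline of $O(\log(2/\eps))$ stages that works with rounded menus, and we hand the result to \proc{Interpolate}. Since the number of stages is bounded, so is the rounding error. Since the final trace is short, \proc{Interpolate} takes little time.

\subsection{Rounded Menus}

Let $s$ be an upper bound on the number of edges in an operand. For a nonempty menu $X$, let $\mu(X)$ be its least value, and let $\rho(X)$ be its greatest value minus $\mu(X)$. A menu $X'$ \defn{$\eta$-approximates} $X$ if both are empty or the following hold.
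\begin{itemize}
\item[(i)] Each $(k',v')\in X'$ has $v'\ge\mu(X)$, and some $(k,v)\in X$ has $k\le k'$ and $v\ge v'$.
\item[(ii)] For each $(k,v)\in X$, some $(k',v')\in X'$ has $k'\le e^{\eta}k$ and
\[
v'\ge\begin{cases}v&\text{if }k=0,\\ v-\eta\bigl(v-\mu(X)+\rho(X)/s\bigr)&\text{if }k\ge1.\end{cases}
\]
\end{itemize}
Values are measured from $\mu(X)$ because a piece can free memory that was allocated elsewhere.

If $X'$ and $Y'$ $\eta$-approximate $X$ and $Y$, then $X'Y'$ $\eta$-approximates $XY$, because $\mu$ and $\rho$ add under products. Likewise $X'\cup Y'$ $\eta$-approximates $X\cup Y$, because a union can only lower $\mu$ and raise $\rho$. Finally, an $\eta'$-approximation of $X'$ with $\eta'\le1$ is an $(\eta+\eta')$-approximation of $X$. This holds because (i) gives $\mu(X')\ge\mu(X)$ and $\rho(X')\le\rho(X)$, and because the bounds in (ii) are nondecreasing in $v$.

Fix a power of two $N$. A menu is \defn{thin} if it has at most one pair of each size, and each size has at most $1+\log_2N$ significant bits. We keep $\eta\le1/2$. For a piece with $r$ edges we may then discard all pairs of size above $2r$, since (ii) never needs them. A thin menu for such a piece has $O(\min(r,N\log s))$ pairs. To take a union of thin menus, merge them and keep the best pair of each size.

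\begin{lemma}\label{lem:product}
Let $X$ and $Y$ be thin menus with sizes at most $2r$, where $r\le s$. A thin $(5/N)$-approximation of $XY$ can be computed in time $O(rN^{\beta}\log^2s)$.
\end{lemma}

\begin{proof}
Assume that both menus are nonempty. Subtract constants so that $\mu(X)=\mu(Y)=0$, and put $\rho=\rho(XY)$. If both menus have a pair of size $0$, output the sum of these pairs.

Next consider all powers of two $\kappa\le8r$ and $V\in[\max(1,\rho/s),\,2\max(1,\rho)]$. There are $O(\log^2s)$ choices. For each choice put $a=\max(1,\kappa/N)$ and $b=\max(1,V/N)$. In each of the two menus, map every pair with $k\le\kappa$ and $v\le V$ to $(\lceil k/a\rceil,\lfloor v/b\rfloor)$, and ignore the other pairs. Skip the choice if either result is empty. Otherwise, the finite parts of the two resulting tables are nondecreasing sequences of length at most $\min(\kappa,N)+1$ with entries in $\{0,\dots,N\}$. Convolve them in time $O(rN^{\beta})$. For each resulting entry $y$ at size $x$, output the pair $(ax,by)$. Sizes were rounded up and values were rounded down, so (i) holds.

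For (ii), take $(k,v)\in XY$ with $k\ge1$. Let $\kappa$ be the least power of two that is at least $k$, and let $V$ be the least that is at least $\max(1,v,\rho/s)$. Both summands of $(k,v)$ are kept for this choice. Their sizes are unchanged if $a=1$, and otherwise they gain at most $2a\le4k/N$ in total. Their values are unchanged if $b=1$, and otherwise they lose at most $2b\le4\max(v,\rho/s)/N$ in total.

To make the output thin, round each size up to $1+\log_2N$ significant bits and keep the best pair of each size. This multiplies sizes by at most $1+1/N$.
\end{proof}

The next lemma shows that the errors in different operands do not accumulate.

\begin{lemma}\label{lem:rounded}
Take a trace for $G$ whose operands have at most $s$ edges each, and replace every operand menu by an $\eta$-approximation, where $\eta\le1/2$. The resulting register graph is $2\eta$-faithful.
\end{lemma}

\begin{proof}
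The exact and the rounded graphs have the same nodes and differ only within bundles. By (i), a rounded route can be changed, arc by arc, into an exact route of no greater size and no smaller value. Changing each of its arcs to the least valuable exact arc of the same bundle gives an exact route of no greater value. Hence (F1) is inherited from the exact graph. Property (F2) is inherited by (ii), since $e^{\eta}<2$.

For (F3), take an exact route from $o$ of size at most $q$ and value $H_q$. Let $(k_i,v_i)$ be its arcs within bundles, and let $\mu_i$ and $\rho_i$ be the parameters of those bundles. Replace each of these arcs as in (ii). The size becomes at most $e^{\eta}q\le(1+2\eta)q$, and the value drops by at most
\begin{equation}\label{eq:loss}
\eta\sum_i(v_i-\mu_i)+\frac{\eta}{s}\sum_{i:\,k_i\ge1}\rho_i .
\end{equation}
The first sum is the difference between $H_q$ and the value of another exact route, so it is at most $H_q$ by (F1).

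The second sum is also the difference between the values of two exact routes. One uses the most valuable arc of each bundle with $k_i\ge1$, and the other uses the least valuable arc. There are at most $q$ such bundles, and their arcs have size at most $s$. By (F1) and Lemma~\ref{lem:scale}, the second sum is at most $H_{sq}\le sH_q$. So \eqref{eq:loss} is at most $2\eta H_q$.
\end{proof}

\subsection{The Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma=\eps/4$. Use a pipeline with $B=74$ and $L=\lceil4\log_2(2/\eps)\rceil$ stages, and put $s=(2B)^L$, so that $\log s=O(L)$. Store all operand menus in thin form and multiply them with Lemma~\ref{lem:product}. Each expression needs $O(1)$ products, so each stage adds $O(1/N)$ to the approximation parameter. Choose $N=\Theta(L/\eps)$ large enough that the final parameter is at most $\gamma/2$.

By Lemma~\ref{lem:rounded}, the register graph of the final trace is $\gamma$-faithful. If that trace is the single instruction $\op{push}(G)$, answer $q$ from the table of the rounded $F_G$ at $\lfloor(1+\gamma)q\rfloor$. This is correct by (F1), (F3), and Lemma~\ref{lem:scale}. Otherwise run \proc{Interpolate} on the trace, which is correct by Lemma~\ref{lem:interp}.

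\smallskip\noindent\textbf{Time.}
The operands written by one stage partition the edges, so a stage takes $O(nN^{\beta}L^2)$ time. All stages together take $O(n\eps^{-\beta}L^4)$ time. If \proc{Interpolate} is used, it receives $O(n/2^L)$ instructions. Each creates $O(1)$ bundles of $O(NL)$ arcs, and so costs $O(JNL)=O(\eps^{-3}L^3)=O(2^L)$. The total time of \proc{Interpolate} is $O(n)$.

\smallskip\noindent\textbf{Space.}
Each stage holds $O(D)$ thin menus, for a total of $O(DNL^2)=O(DL^3/\eps)$ words. A convolution needs no more space than time, which is $O(N^{1+\beta})=O(\eps^{-2})$. The registers take $O(DJ)$ words, and this term dominates.
\end{proof}

\begin{corollary}\label{cor:logs}
Given an upper bound $\bar n\ge2$ on the number of strands, one can estimate $H_q$ within a factor $1\pm\eps$ for all $q\ge1$ at once, online, in time $O(T_1\eps^{-\beta}\log^4\bar n)$. The space is $O(D\eps^{-1}\log^3\bar n)$ plus the workspace of one monotone convolution.
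\end{corollary}

\begin{proof}
In the preceding proof, take $L=\Theta(\log\bar n)$ so large that the final trace is a single instruction. Then \proc{Interpolate} is never used.
\end{proof}

\section{Reductions from Convolution}\label{sec:lower}

This section proves Theorem~\ref{thm:lower}. We first encode sequences with bounded increments as programs. Call an integer sequence $g(0),\dots,g(U)$ \defn{$w$-gradual} if $g(0)=0$ and $0\le g(i)-g(i-1)\le w$ for all $i\ge1$.

\begin{lemma}\label{lem:gadget}
Let $g_1$ and $g_2$ be $w$-gradual sequences on $\{0,\dots,U\}$, and let $c$ be their convolution. In $O(U)$ time one can construct a program with $T_1=O(U)$ and $D=O(1)$, and an integer $Z$, such that
\[
H_{2U+u}=Z+2Uw+c(u)\le6Uw\qquad(0\le u\le2U).
\]
\end{lemma}

\begin{proof}
For a $w$-gradual sequence $g$, let $Q(g)$ be the following loop, followed by a sync. Iteration $i\ge1$ frees $w-g(i)+g(i-1)$ bytes, and then spawns a child that allocates $w$ bytes and frees them. Let $g_3(i)=wi$ for $0\le i\le2U$. The program first allocates the blocks that the loops will free, which total $Z\le2Uw$ bytes. It then runs $Q(g_1)$, $Q(g_2)$, and $Q(g_3)$ in parallel. Downset non-negativity holds.

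Within the loops no edge has a positive net allocation, so idle parallel components contribute nothing. Only the children have $m(e)>0$. If an antichain contains $i$ children of $Q(g)$, then the first $i$ frees of that loop precede it. The loop therefore contributes at most $iw-(iw-g(i))=g(i)$, with equality when the antichain uses exactly its first $i$ children. Hence
\[
H_q=Z+\max_{i_1+i_2+i_3\le q}\bigl(g_1(i_1)+g_2(i_2)+g_3(i_3)\bigr).
\]
All increments lie in $[0,w]$, so for $q=2U+u$ the maximum is attained with $i_3=2U$ and $i_1+i_2=u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In both parts we run the given algorithm on the program of Lemma~\ref{lem:gadget} with $p=4U$.

\smallskip\noindent\textbf{Exact values.}
Let $x_0,\dots,x_U$ and $y_0,\dots,y_U$ have absolute values at most $M$. The sequences $g_1(i)=x_i-x_0+2Mi$ and $g_2(i)=y_i-y_0+2Mi$ are $4M$-gradual. Their convolution differs from that of $x$ and $y$ by a known linear function, and we obtain it in time $O(U^{1+\alpha})$.

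\smallskip\noindent\textbf{Approximate values.}
Let $x$ and $y$ be nondecreasing sequences of length $\ell\le N+1$ with entries in $\{0,\dots,N\}$, and let $z$ be their convolution. We may assume that $x_0=y_0=0$. Put $w=\lceil N/\ell\rceil$ and $U=3\ell$, so that $Uw=O(N)$. For $0\le u\le U$ define
\[
g_1(u)=\max_i\min\{x_i,\ w(u-2i)\},\qquad g_2(u)=\max_j\min\{y_j,\ w(u-2j)\}.
\]
These sequences are $w$-gradual. They can be computed in $O(\ell)$ time, since the index at which the two terms cross is nondecreasing in $u$. With $\eps=1/(13Uw)$, every estimate has error below $1/2$. We thus recover the convolution $c$ of $g_1$ and $g_2$ exactly, in time $O(\ell N^{\beta})$.

We claim that
\begin{equation}\label{eq:recover}
z_k=\max\{c(u):\ wu-c(u)<2w(k+1)\}.
\end{equation}
Suppose that $u$ satisfies the condition. There are indices $i,j$ with $c(u)\le x_i+y_j$ and $c(u)\le w(u-2i-2j)$. The second inequality forces $i+j\le k$, and then the first gives $c(u)\le z_k$ by monotonicity.

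Conversely, suppose that $z_k=x_i+y_j$ with $i+j=k$. Put $u_1=2i+\lceil x_i/w\rceil$ and $u_2=2j+\lceil y_j/w\rceil$, both of which are at most $U$. For $u=u_1+u_2$ we have $c(u)\ge z_k$ and $wu<2w(k+1)+z_k$, so $u$ satisfies the condition. This proves~\eqref{eq:recover}.

Finally, bucket the indices $u$ by $\lfloor(wu-c(u))/(2w)\rfloor$ and take prefix maxima. This evaluates~\eqref{eq:recover} for all $k$ in $O(\ell)$ time.
\end{proof}

\section{Related Work}\label{sec:related}

This section places the results among earlier ones and identifies the techniques that we borrow.

\subheading{Memory high-water marks}
The closest work is Cilkmem~\cite{KKSV}, which is the source of the model and of the recursion~\eqref{eq:rec}. The menus $A$, $I$, and $S$ of a signature correspond to the partial, ignored-end, and suspended-end arrays of \proc{ExactOn}. The analysis of \proc{ApproxOn} already uses downset non-negativity to compare large antichains with small ones, and Lemma~\ref{lem:scale} is a sharp form of that idea.

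Marchal, Nagy, Simon, and Vivien~\cite{MNSV} compute the peak memory of an arbitrary DAG when processors are unlimited. Bathie, Marchal, Robert, and Thibault~\cite{BMRT} show, in a related memory model, that limiting the processors makes the problem NP-hard, and they give an exact polynomial-time algorithm for series-parallel graphs. We know of no earlier linear-time online approximation of the MHWM with a ratio below~$2$.

\subheading{Knapsack problems on trees}
Passing a table down a tree in depth-first order, as in Section~\ref{sec:registers}, is the technique of Johnson and Niemi~\cite{JN}. Tree sparsity, a relative of our problem, is equivalent to $(\min,+)$-convolution~\cite{BIS,CMWW}. The offline counterparts of Theorem~\ref{thm:exact} and of the first half of Theorem~\ref{thm:lower} are therefore to be expected. What Theorem~\ref{thm:exact} adds is the single pass in $O(pD)$ space. Huang, Jin, Li, and Wang~\cite{HJLW} approximate tree sparsity with non-negative weights in $O(n/\eps)$ time, with access to the whole tree.

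Rounding both coordinates and then applying monotone convolution, as in Lemma~\ref{lem:product}, is the method of Bringmann and Cassis~\cite{BC}, who also proved a converse for unbounded knapsack. See~\cite{CLMZ,GKST} for later uses. \proc{Shorten} is an online form of tree contraction~\cite{MR}, and the pipeline follows the merge-and-reduce pattern that goes back to~\cite{BS}.

\subheading{Randomized rounding of a budget}
Charging a coarse unit with a small probability is the idea behind Morris's counter~\cite{Morris}, and random discretization has been used for constrained shortest paths~\cite{CSS}. Reading an interpolated dynamic program as a controlled random walk is standard in numerical optimal control~\cite{KD}, as is an error of the order of the square root of the mesh size~\cite{CL}. Here Lemma~\ref{lem:scale} and the worst-route convention in row $0$ turn such an error into a relative one. This is what frees Theorem~\ref{thm:main} from a threshold and from all factors of $\log p$ and $\log T_1$.

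\section{Conclusion}\label{sec:conclusion}

The memory high-water mark of a fork-join program can be approximated to any fixed accuracy with constant overhead in time and space, whatever the number of processors. For estimating all processor counts in $[p/2,p]$, the optimal exponent of $1/\eps$ in the running time equals that of monotone convolution.

Two theoretical questions remain. First, we have not shown that the dependence of the space on $\eps$ is optimal. Corollary~\ref{cor:logs} is linear in $1/\eps$ but pays factors of $\log T_1$, and we do not know whether $O(D/\eps)$ words suffice. Second, Theorem~\ref{thm:lower} uses the answers for a range of processor counts, and we have no equally tight reduction for a single count.

We have not implemented the algorithms. \proc{Interpolate} uses only shifts, weighted averages, and entrywise comparisons of arrays, so it is the natural one to try in a tool.

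\end{document}
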